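\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\d{\partial}
\def\ddk{\dot\Delta_k}
\def\ddj{\dot\Delta_j}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\Id{{\rm Id}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}

\begin{document}
\title[Sharp range of decay rates]{The sharp range of time-decay rates for the compressible Navier-Stokes equations in the critical $L^p$ framework}
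\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{76N15, 35Q30, 35B40}
\keywords{Time decay rates; compressible Navier-Stokes equations; critical spaces; $L^p$ framework.}

\begin{abstract}
We study small global solutions of the barotropic compressible Navier-Stokes equations in $\R^d$ whose high frequencies have critical regularity in Besov spaces built on $L^p$. For $p\leq\min(4,2d/(d-2))$, Danchin and Xu proved decay estimates corresponding to the rate $t^{-d/p}$ in $L^\infty$, and later works covered the slower rates. We show that the solution inherits the rate $t^{-\gamma/2}$ from the linearized flow whenever
$$1<\gamma\leq\gamma_p=1+\tfrac{2d}p-(d-1)\max\bigl(0,\tfrac12-\tfrac2p\bigr),$$
and that $\gamma_p$ cannot be improved. Only the critical norm has to be small. Derivatives of every order of the low frequencies decay at the parabolic rate, and the high frequencies decay faster than any power of time. If $d\leq4$, the result covers the whole range $2\leq p<2d$. If $d\geq5$, we prove that our estimates cannot extend to that whole range.
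\end{abstract}
\maketitle

\section{Introduction}
The density $\varrho$ and velocity $u$ of a viscous barotropic gas filling $\R^d$, $d\geq2$, solve
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\d_t\varrho+\div(\varrho u)=0,\\[1ex]
\d_t(\varrho u)+\div(\varrho u\otimes u)-\div\bigl(2\mu D(u)+\lambda\div u\,\Id\bigr)+\nabla P=0.
\end{array}\right.
\end{equation}
Here $D(u)$ is the symmetric part of $\nabla u$, and $P,\lambda,\mu$ are $\cC^\infty$ functions of $\varrho$ with $\mu>0$ and $\lambda+2\mu>0$. We consider perturbations of a state of rest at which $P'>0$. After rescaling, its density is $1$ and $P'(1)=\lambda(1)+2\mu(1)=1$. We put $a\triangleq\varrho-1$ and denote the data by $(a_0,u_0)$.

Apart from the pressure, \eqref{NS} is unchanged by $(\varrho,u)\leadsto(\varrho,\ell u)(\ell^2t,\ell x)$. In the corresponding critical Besov spaces, the local theory reads as follows.

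\begin{thm}[Danchin \cite{D1}]\label{thm:loc}
Let $1<p<2d$, $a_0\in\dot B^{d/p}_{p,1}$ with $\inf(1+a_0)>0$, and $u_0\in\dot B^{d/p-1}_{p,1}$. For some $T>0$, System \eqref{NS} has a unique solution with density bounded away from zero and
$$a\in\cC([0,T];\dot B^{\frac dp}_{p,1}),\quad u\in\cC([0,T];\dot B^{\frac dp-1}_{p,1}),\quad \d_tu,\nabla^2u\in L^1(0,T;\dot B^{\frac dp-1}_{p,1}).$$
\end{thm}

Global existence was proved by Danchin \cite{D0} for $p=2$. Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ} and Haspot \cite{H} extended it to
\begin{equation}\label{old}
2\leq p\leq\min\bigl(4,\tfrac{2d}{d-2}\bigr),\qquad p<2d,
\end{equation}
assuming smallness of the following quantity (the superscripts $\ell$ and $h$ refer to low and high frequencies):
$$\cX_{p,0}\triangleq\|(a_0,u_0)\|^\ell_{\dot B^{d/2-1}_{2,1}}+\|(\nabla a_0,u_0)\|^h_{\dot B^{d/p-1}_{p,1}}.$$
By measuring the low frequencies of the density and of the momentum in $L^q$ type spaces, Guo, Song and Yang \cite{GSY} reached all $p<6$ for $d=3$. Very recently, Chen and Guo \cite{CG} obtained the optimal range of $p$ for $d\leq4$, and enlarged the known range for $d\geq5$.

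The study of decay rates began with smooth solutions, in the works of Matsumura and Nishida \cite{MN}, Ponce \cite{P}, and Hoff and Zumbrun \cite{HZ}. At critical regularity, after Okita's result \cite{O} for $p=2$, Danchin and Xu \cite{DX} proved the following. Assume \eqref{old}, set $s_0\triangleq2d/p-d/2$, and let $\cX_{p,0}$ and $\|(a_0,u_0)\|^\ell_{\dot B^{-s_0}_{2,\infty}}$ be small. Then
\begin{equation}\label{DX}
\|(a,u)(t)\|^\ell_{\dot B^s_{2,1}}\lesssim\langle t\rangle^{-\frac{s_0+s}2}\quad(-s_0<s\leq2),\qquad
\|(\nabla a,u)(t)\|^h_{\dot B^{d/p-1}_{p,1}}\lesssim\langle t\rangle^{-\alpha}
\end{equation}
for an explicit $\alpha\leq s_0/2+2$, and $\|\nabla u(t)\|^h_{\dot B^{d/p}_{p,1}}\lesssim t^{-1}$. Xu \cite{Xu} replaced $s_0$ by any $\sigma\in(1-d/2,s_0]$. Xin and Xu \cite{XX} removed the smallness in $\dot B^{-\sigma}_{2,\infty}$. Brandolese, Shou, Xu and Zhang \cite{BSXZ} showed, in the same range of $\sigma$, that this Besov condition is also necessary, and characterized two-sided bounds.

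To our knowledge, the decay results in this framework all keep the restrictions \eqref{old} and $\sigma\leq s_0$, and give a finite rate for the high frequencies (see also \cite{D2} for $d=1$). For incompressible flows, by contrast, Wiegner's theorem \cite{W} and its converse \cite{Sk} transfer decay between the heat flow and the nonlinear flow up to the natural limit $\sigma=d/2+1$. Our purpose is to find the exact counterpart of that limit for \eqref{NS}.

\section{Main results}
Let $\chi$ be a smooth radial nonincreasing function, equal to $1$ on $B(0,3/4)$ and supported in $B(0,4/3)$. Set $\varphi\triangleq\chi(\cdot/2)-\chi$ and $\ddk\triangleq\varphi(2^{-k}D)$. The norm of $\dot B^s_{p,r}$ is the $\ell^r(\Z)$ norm of $2^{ks}\|\ddk f\|_{L^p}$. For $\wt L^\rho(J;\dot B^s_{p,r})$ one uses $\|\ddk f\|_{L^\rho(J;L^p)}$ instead, and $J$ is omitted if $J=\R_+$. We fix a sufficiently large integer $k_0$ (see Step 2 below). A superscript $\ell$ or $h$ on a norm restricts it to $k\leq k_0$ or $k\geq k_0-1$. We write $f^\ell\triangleq\chi(2^{-k_0}D)f$, $f^h\triangleq f-f^\ell$ and $\langle t\rangle\triangleq\sqrt{1+t^2}$.

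The low frequencies will be measured in $L^q$, where
$$\frac1q\triangleq\min\Bigl(\frac12,\frac2p,\frac1p+\frac1d\Bigr).$$
Our standing assumption is
\begin{equation}\label{new}
2\leq p<2d\quad\hbox{and}\quad\kappa\triangleq\frac d2-\frac dq<1.
\end{equation}
Explicitly, it allows \emph{all} $p\in[2,2d)$ if $d\leq4$, $p<20/3$ if $d=5$, and $p<2d/(d-4)$ if $d\geq6$. It implies $2\leq q\leq p$ and $q<4$. One has $q=2$ exactly when \eqref{old} holds. We set
$$\beta(r)\triangleq(d-1)\max\Bigl(0,\frac12-\frac1r\Bigr)\quad\hbox{and}\quad\gamma_p\triangleq1+\frac{2d}p-\beta\Bigl(\frac p2\Bigr).$$
Since $\beta(q)\leq\kappa<1$, we always have $\gamma_p>2d/p$.

Let $m\triangleq\varrho u$ and $U\triangleq(a,m)$. Let $E(t)$ be the semigroup of
$$\d_ta+\div m=0,\quad\d_tm-\cA m+\nabla a=0,\qquad\cA\triangleq\mu(1)\Delta+(1-\mu(1))\nabla\div,$$
and put $U_L(t)\triangleq E(t)U_0$ and $W\triangleq U-U_L$. With $c_0>0$ as in Proposition \ref{p:semi}, define for $k\leq k_0$
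$$[f]_k\triangleq\sup_{t\geq0}e^{c_02^{2k}t}\|E(t)\ddk f\|_{L^q}.$$
That proposition gives
\begin{equation}\label{br}
\|\ddk f\|_{L^q}\leq[f]_k\lesssim2^{k(\frac dr-\frac dq-\beta(r))}\|\ddk f\|_{L^r}\quad\hbox{for }1\leq r\leq q.
\end{equation}
The data will be measured by
$$\cX_0\triangleq\sum_{k\leq k_0}2^{k(\frac dq-1)}[U_0]_k+\|(\nabla a_0,u_0)\|^h_{\dot B^{d/p-1}_{p,1}},\qquad
\cL_\gamma\triangleq\sup_{k\leq k_0}2^{k(\frac dq-\gamma)}[U_0]_k.$$
The two low-frequency quantities here are bounded by $\|U_0\|^\ell_{\dot B^{d/2-1}_{2,1}}$ and $\|U_0\|^\ell_{\dot B^{d/2-\gamma}_{2,\infty}}$ respectively, and are equivalent to these norms if $q=2$. Our decay functional is
$$\cD_{\gamma,N}(V)\triangleq\sup_{t\geq0}\,\sup_{k\leq k_0}2^{k(\frac dq-\gamma)}(1+2^{2k}t)^N\|\ddk V(t)\|_{L^q}.$$
Summing over $k$ shows that
\begin{equation}\label{sum}
\|V(t)\|^\ell_{\dot B^{s+d/q}_{q,1}}\lesssim\cD_{\gamma,N}(V)\,\langle t\rangle^{-\frac{s+\gamma}2}\quad\hbox{if }0<s+\gamma<2N.
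\end{equation}

The first statement uses no assumption beyond critical smallness.

\begin{thm}\label{thm1}
Assume \eqref{new}. There exists $c=c(p,d,\lambda,\mu,P,k_0)>0$ such that, if $(a_0,u_0)\in\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ and $\cX_0\leq c$, then the solution of Theorem \ref{thm:loc} is global and satisfies, for every $N\geq2$,
\begin{gather}
\|\langle t\rangle^N(\nabla a,u)\|^h_{\wt L^\infty(\dot B^{d/p-1}_{p,1})}+\|t\langle t\rangle^N\nabla u\|^h_{\wt L^\infty(\dot B^{d/p}_{p,1})}\leq C_N\cX_0,\label{high}\\
\cD_{1,N}(U)\leq C_N\cX_0,\qquad\cD_{1,N}(W)\leq C_N\cX_0^2.\label{crit}
\end{gather}
\end{thm}

The next one is our main result.

\begin{thm}\label{thm2}
Let $U$ be given by Theorem \ref{thm1}, and let $1<\gamma\leq\gamma_p$.

{\rm(i)} Suppose that $A\triangleq\cL_\gamma+\cX_0$ is finite. Let $1<\gamma'\leq\min(2\gamma-1,\gamma_p)$, the case $\gamma'=2\gamma-1=d+1$ being excluded. Then for all $N\geq2$,
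$$\cD_{\gamma,N}(U)\leq CA\quad\hbox{and}\quad\cD_{\gamma',N}(W)\leq CA^2,$$
where $C$ depends on $N,\gamma,\gamma'$ and on an upper bound for $A$. In particular,
\begin{equation}\label{rate}
\|U(t)\|^\ell_{\dot B^{s+d/q}_{q,1}}\leq C_sA\langle t\rangle^{-\frac{s+\gamma}2}\quad\hbox{for all }s>-\gamma.
\end{equation}

{\rm(ii)} Conversely, let $q=2$. If $\langle t\rangle^{\frac{s+\gamma}2}\|U(t)\|^\ell_{\dot B^{s+d/2}_{2,1}}$ is bounded for one $s>-\gamma$, then $\|U_0\|^\ell_{\dot B^{d/2-\gamma}_{2,\infty}}<\infty$.
\end{thm}

To show optimality, we take $a_0=0$ and $u_0$ in the space $Y_p$ of real divergence-free $L^p$ vector fields with spectrum in $\{2^{k_0+2}\leq|\xi|\leq2^{k_0+4}\}$. Such data are smooth, and satisfy $\cX_0\approx\|u_0\|_{L^p}$ and $\cL_\gamma=0$ for all $\gamma$.

\begin{thm}\label{thm3}
{\rm(i)} Assume \eqref{new}. For all $u_0$ in a dense $G_\delta$ subset of a small closed ball of $Y_p$ centered at $0$,
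$$\sup_{k\leq k_0}2^{-k\gamma}\|\ddk U(2^{-2k})\|_{L^\infty}=\infty\quad\hbox{for every }\gamma>\gamma_p.$$
Hence, if $\gamma>\gamma_p$, neither \eqref{rate} (for any $s$) nor $\|U(t)\|_{L^\infty}=O(t^{-\gamma/2})$ holds.

{\rm(ii)} Let $d\geq5$ and $\frac{8d-4}{d-1}<p<2d$. For every $C$ there exist $u_0\in Y_p\cap\cS$, arbitrarily small in $\cS$, such that
$$\sup_{t\geq0}\|W(t)\|^\ell_{\dot B^{-1}_{\infty,\infty}}>C\|u_0\|_{L^p}^2.$$
Thus the second estimate of \eqref{crit} fails, whatever the choice of $q$.
\end{thm}

Let us compare these statements with earlier work.
\begin{enumerate}
\item The main theorem of \cite{DX} follows from the case $q=2$, $\gamma=2d/p$ (see Corollary \ref{c2}). The restriction $s\leq2$ and the additional smallness disappear, and $\alpha$ becomes arbitrary.
\item The range in \cite{Xu,XX,BSXZ} is $1<\gamma\leq2d/p$. Under \eqref{old} we gain one full derivative: $\sigma\leq s_0+1$. For $p=2$ this is Wiegner's limit. The value $\gamma=d$, which corresponds to $U_0^\ell\in L^1$, was available only for $p=2$. It is now admissible exactly when $p\leq2d/(d-1)$.
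\item If $p>4$, the threshold is lowered by $\beta(p/2)$, because high frequencies can generate acoustic waves that focus.
\item If $\gamma<\gamma_p$, one may take $\gamma'>\gamma$. Then $U_L$ is the leading term of $U$, so lower bounds for $U_L$ at the rate \eqref{rate} pass to $U$.
\item In view of \cite{GSY,CG}, we claim no novelty for global existence as such. We prove it because it comes from the same inequalities and our hypothesis is formulated differently. For $d\geq5$, we have not compared \eqref{new} with the range of \cite{CG}.
\item The interval in Theorem \ref{thm3}(ii) is nonempty for every $d\geq5$. So Theorem \ref{thm1} holds for all $p\in[2,2d)$ if and only if $d\leq4$. For $d\geq5$ we do not settle the values of $p$ between \eqref{new} and $\frac{8d-4}{d-1}$, and Theorem \ref{thm3} does not rule out global existence.
\end{enumerate}

As in \cite{DX}, we treat the high frequencies with Haspot's effective velocity \cite{H}, which originates in Hoff's work \cite{Hoff}. As in \cite{HZ,GSY}, we treat the low frequencies with the momentum, whose equation is in divergence form. We then split the solution into a smooth function of $U^\ell$ and a remainder. The smooth part acts on the high frequencies only through its derivatives of arbitrarily high order, and these decay arbitrarily fast. (For incompressible flows, a related mechanism appears with Gevrey weights in \cite{OT}.) The remainder therefore decays rapidly. It acts on the low frequencies like an initial datum in $\nabla L^{p/2}$, which explains the value of $\gamma_p$.

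Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s:proof}. Section \ref{s:more} contains their consequences for the velocity, and Section \ref{s:opt} the proof of Theorem \ref{thm3}. Nonlinear and semigroup estimates are collected in the Appendix.

\section{The proof of the time-decay estimates}\label{s:proof}
We abbreviate
$$\|f\|_s\triangleq\|f\|_{\dot B^{s+d/p}_{p,1}},\qquad|f|_s\triangleq\|f\|_{\dot B^{s+d/q}_{q,1}},\qquad\bar p\triangleq\max(p,d).$$
By embedding, $\|f\|_s\lesssim|f|_s$, $\|f\|_{L^r}\lesssim\|f\|_{-d/r}$ for $r\geq p$, and $\|f^\ell\|_{L^{\bar p}}\lesssim\|f^\ell\|_{-1}$.

Let $(a,u)$ be the maximal solution given by Theorem \ref{thm:loc}, on $[0,T^*)$. Since $\|U_0\|_{-1}<\infty$ and $\d_ta=-\div m$, the function $U$ is continuous with values in $\dot B^{d/p-1}_{p,1}$. Set $Z\triangleq U^\ell$, $b\triangleq a^\ell$ and
$$h\triangleq\|a\|^h_0+\|u\|^h_{-1},\quad H\triangleq\|a\|^h_0+\|u\|^h_1,\quad\delta\triangleq h+\|Z\|_0,\quad\Theta_s\triangleq\|Z\|_0\|Z\|_s.$$
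In Steps 1 to 3 we work on an interval $[0,T]$ where $\delta\leq\delta_0$, for a small constant $\delta_0$. In Steps 1 and 2, $s\geq1$ is arbitrary, and only the constants with an index depend on it. In particular $\delta_0$ does not.

\subsubsection*{Step 1: Splitting the solution}
Let $I(a)\triangleq a/(1+a)$, so that $u=m-I(a)m$. Define
$$v\triangleq m^\ell-I(b)m^\ell,\qquad\wt u\triangleq u-v,\qquad\zeta\triangleq I(a)m^h+(I(a)-I(b))m^\ell.$$
Then $\wt u=m^h-\zeta$ and
\begin{equation}\label{id}
m^h=u^h+(I(b)m^\ell)^h+\zeta^h,\qquad\wt u=u^h+(I(b)m^\ell)^h-\zeta^\ell.
\end{equation}
As $\|a\|_0\lesssim\delta$, the product law \eqref{A1} gives
\begin{equation}\label{zeta}
\|\zeta\|_\sigma\lesssim\delta\|(a^h,m^h)\|_\sigma\ \ (\sigma=-1,0),\qquad\|\zeta\|_{L^p}\lesssim\delta\|(a^h,m^h)\|_{L^p}.
\end{equation}
Proposition \ref{p:quad} gives $\|(I(b)m^\ell)^h\|_1\leq C_s\Theta_s$. We absorb $\zeta^h$ in the first identity of \eqref{id}, and use $\|\zeta^\ell\|_1\lesssim\|\zeta\|_{-1}$ in the second. This yields
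\begin{equation}\label{tilde}
\begin{aligned}
\wt h&\triangleq\|a^h\|_0+\|(m^h,\wt u)\|_{-1}\leq Ch+C_s\Theta_s,\\
\wt H&\triangleq\wt h+\|\wt u\|_1\leq CH+C_s\Theta_s.
\end{aligned}
\end{equation}
Taking $s=1$ shows that $\wt h\lesssim\delta$. From $m^h=\wt u+\zeta$ and \eqref{zeta} we also get $\|m^h\|_0\lesssim\|(a^h,\wt u)\|_0$. By interpolation,
\begin{equation}\label{Lp}
\|a^h\|_{L^p}\lesssim\wt h,\qquad\|(m^h,\wt u)\|_{L^p}^2\lesssim\wt h\wt H,\qquad\|(\wt u,\nabla\wt u)\|_{L^p}\lesssim\wt H.
\end{equation}

\subsubsection*{Step 2: Bounds for the high frequencies}
The velocity solves $\d_tu-\cA u+\nabla a=g(a,u)$ where, schematically,
$$g(a,u)=-u\cdot\nabla u+K_1(a)\nabla a+K_2(a)\nabla^2u+K_3(a)\nabla a\nabla u,$$
with $K_i$ smooth and $K_1(0)=K_2(0)=0$. Let $\cP$ and $\cQ$ be the projectors on solenoidal and potential fields, and let $w\triangleq\cQ u+\nabla(-\Delta)^{-1}a$. Then
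\begin{gather*}
\d_t\cP u-\mu(1)\Delta\cP u=\cP g,\qquad\d_tw-\Delta w=\cQ(g+au)+w-\nabla(-\Delta)^{-1}a,\\
\d_ta+u\cdot\nabla a+a=-\div w-a\div u.
\end{gather*}
Apply $\ddk$, perform $L^p$ estimates with the help of \eqref{Bern}, and set
$$y_k\triangleq\|\ddk\cP u\|_{L^p}+\|\ddk w\|_{L^p}+\eta_02^k\|\ddk a\|_{L^p}.$$
For $\eta_0$ small, the contribution of $\div w$ is absorbed by the dissipation of $w$. For $k_0$ large, the two linear terms in the right-hand side of the equation for $w$ are absorbed as well. So, for $k\geq k_0-1$, we have $y_k\approx\|\ddk(\nabla a,u)\|_{L^p}$ and
\begin{equation}\label{block}
y_k'+c\bigl(y_k+2^{2k}\|\ddk u\|_{L^p}\bigr)\leq CS_k,
\end{equation}
where
\begin{multline*}
S_k\triangleq\|\ddk(g,au)\|_{L^p}+2^k\bigl(\|\ddk(a\div u)\|_{L^p}\\
+\|[u\cdot\nabla,\ddk]a\|_{L^p}+\|\div u\|_{L^\infty}\|\ddk a\|_{L^p}\bigr).
\end{multline*}
We claim that
\begin{equation}\label{S}
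S\triangleq\sum_{k\geq k_0-1}2^{k(\frac dp-1)}S_k\leq C\delta H+C_s\Theta_s.
\end{equation}

Indeed, $g(b,v)$, $bv$, $b\div v$ and $v\cdot\nabla b$ are quadratic expressions of $Z$ in the sense of Proposition \ref{p:quad}. Their high frequencies thus contribute at most $C_s\Theta_s$. The same is true of $v\cdot\nabla\ddk b$, which vanishes for $k>k_0$.

Next, insert $a=b+a^h$ and $u=v+\wt u$, and use \eqref{A1} with $\|v\|_0+\|v\|_1\lesssim\delta$:
\begin{multline*}
\|g(a,u)-g(b,v)\|_{-1}+\|au-bv\|_{-1}+\|a\div u-b\div v\|_0\\
\lesssim(\delta+\|\wt u\|_{-1})\bigl(\|a^h\|_0+\|\wt u\|_{-1}+\|\wt u\|_1\bigr)\lesssim\delta\wt H.
\end{multline*}
By \eqref{com}, the commutators $[u\cdot\nabla,\ddk]a^h$ and $[\wt u\cdot\nabla,\ddk]b$ contribute at most $C(\delta+\wt H)\wt h+C\wt H\delta\lesssim\delta\wt H$. The last term of $S_k$ contributes at most $C(\delta+\wt H)h\lesssim\delta(H+\wt H)$. Now \eqref{S} follows from \eqref{tilde}.

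We sum \eqref{block} over $k$ and absorb $C\delta H$. Since $h\lesssim H$, we get for some $c>0$
\begin{equation}\label{exp}
h(t)+\int_0^te^{-c(t-\tau)}H\,d\tau\leq Ce^{-ct}h(0)+C_s\int_0^te^{-c(t-\tau)}\Theta_s\,d\tau.
\end{equation}
Taking the supremum in time before summing also gives, on any interval $J=[t_0,t_1]$,
\begin{equation}\label{CL}
\|(\nabla a,u)\|^h_{\wt L^\infty(J;\dot B^{d/p-1}_{p,1})}\lesssim h(t_0)+\int_JS\,d\tau.
\end{equation}

For real $N\geq2$, with $\cD_{1,N}$ restricted to $[0,T]$, put
$$\cX_N\triangleq\cD_{1,N}(U)+\sup_{t\leq T}|U(t)|^\ell_{-1}+\sup_{t\leq T}\langle t\rangle^N\Bigl(h(t)+\int_{(t-1)_+}^tH\,d\tau\Bigr),\qquad\cX\triangleq\cX_2.$$
Assume that $\cX\leq c_1$, where $c_1\leq1$ is so small that $\delta\leq\delta_0/2$ and $|Z|_0\leq1$. For $s=2N-3/2$, Inequality \eqref{sum} gives $\Theta_s\leq C_N\cX\cX_N\langle t\rangle^{-N-1/4}$. Hence, by \eqref{tilde} and \eqref{exp},
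\begin{equation}\label{hN}
h(t)+\wt h(t)+\int_{(t-1)_+}^t(H+\wt H)\,d\tau\leq C_N\bigl(h(0)+\cX\cX_N\bigr)\langle t\rangle^{-N-\frac14}.
\end{equation}

\subsubsection*{Step 3: Bounds for the low frequencies}
We have $\d_ta+\div m=0$ and
$$\d_tm-\cA m+\nabla a=\div\cN-\cA(au),$$
where
\begin{multline*}
\cN\triangleq-(1+a)u\otimes u-\bigl(P(1+a)-P(1)-a\bigr)\Id\\
+2\bigl(\mu(1+a)-\mu(1)\bigr)D(u)+\bigl(\lambda(1+a)-\lambda(1)\bigr)\div u\,\Id.
\end{multline*}
Put $F(a,u)\triangleq(\cN,au)$. For $k\leq k_0$, the $k$-th block of the source is bounded in any $L^r$ by $C2^k\|\ddk F\|_{L^r}$. The mean value theorem gives the pointwise bound
\begin{multline}\label{pt}
|F(a,u)-F(b,v)+(\wt u\otimes\wt u,0)|\\
\lesssim(|Z|+|\nabla Z|+|a^h|)(|a^h|+|\wt u|+|\nabla\wt u|)+|a||\wt u|^2.
\end{multline}
Let $p\leq r\leq\bar p$ and $1/r_0\triangleq1/p+1/r$, so that $1\leq r_0\leq q$. By \eqref{Lp} and \eqref{pt},
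\begin{equation}\label{rem}
F(a,u)-F(b,v)=F^1+F^2,\quad\|F^1\|_{L^{r_0}}\lesssim\|Z\|_{L^r}\wt H,\quad\|F^2\|_{L^{p/2}}\lesssim\wt h\wt H.
\end{equation}
Set $\Gamma(r)\triangleq1+d/r_0-\beta(r_0)$. As $p/2\leq r_0<4$, we have $5/4<\Gamma(r)\leq\Gamma(p)=\gamma_p$. Duhamel's formula and \eqref{br} give
\begin{equation}\label{Duh}
2^{k\frac dq}\|\ddk W(t)\|_{L^q}\lesssim I_k(t)+J_k(t),
\end{equation}
with
\begin{align*}
I_k(t)&\triangleq\int_0^te^{-c_02^{2k}(t-\tau)}\psi_k\,d\tau,\qquad\psi_k\triangleq2^{k(1+\frac d2)}\|\ddk F(b,v)\|_{L^2},\\
J_k(t)&\triangleq2^{k\Gamma(r)}\int_0^te^{-c_02^{2k}(t-\tau)}\bigl(\|Z\|_{L^r}+\wt h\bigr)\wt H\,d\tau.
\end{align*}

By \eqref{hN}, $\int_0^T\wt H\lesssim\cX$. If $2^{2k}t\geq1$, it also gives
$$\int_{t/2}^te^{-c_02^{2k}(t-\tau)}\wt H\,d\tau\leq C_N\cX_N2^{-2k}\langle t\rangle^{-N-\frac14}\leq C_N\cX_N(2^{2k}t)^{-N-\frac14}.$$
Therefore
\begin{equation}\label{J}
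J_k(t)\leq C_N\bigl(\|Z\|_{L^\infty_T(L^r)}+\cX\bigr)\cX_N\,2^{k\Gamma(r)}(1+2^{2k}t)^{-N-\frac14}.
\end{equation}
For $r=\bar p$, the first parenthesis is at most $C\cX$.

To bound $I_k$, we use Proposition \ref{p:quad}:
\begin{equation}\label{psi}
\psi_k\lesssim2^{k(1-s_1-s_2)}|Z|_{s_1}|Z|_{s_2}\quad\hbox{if }\ -\tfrac{2d}q<s_1\leq-\kappa,\quad s_1+s_2>-\tfrac{2d}q.
\end{equation}
We also use the following fact, obtained by cutting the integral at $t/2$. If $0\leq M_1<1<M_2$, $\Lambda>0$ and $0\leq\psi(\tau)\leq\Lambda\min_i(\Lambda\tau)^{-M_i}$, then
\begin{equation}\label{conv}
\int_0^te^{-c_0\Lambda(t-\tau)}\psi\,d\tau\lesssim\min\bigl((\Lambda t)^{1-M_1},(\Lambda t)^{-M_2}\bigr).
\end{equation}

Let $\vartheta\triangleq(1-\kappa)/4\in(0,1/4]$ and $1\leq\gamma\leq1+\vartheta$. For $M=3/4$ and for $M=N+\vartheta$, take
$$s_1=-\kappa,\qquad s_2=2M-1+\kappa-\gamma.$$
Then $0<s_2+1\leq s_2+\gamma<2N$ and $s_1+s_2\geq-3/4>-2d/q$. By \eqref{sum}, $|Z|_{s_1}\lesssim\cX\langle\tau\rangle^{-(1-\kappa)/2}$ and $|Z|_{s_2}\lesssim\cD_{\gamma,N}(U)\langle\tau\rangle^{-(s_2+\gamma)/2}$. Hence
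$$\psi_k(\tau)\leq C_N\cX\,\cD_{\gamma,N}(U)\,2^{k\gamma}\,2^{2k}(2^{2k}\tau)^{-M}$$
for both values of $M$, and \eqref{conv} gives
$$I_k(t)\leq C_N\cX\,\cD_{\gamma,N}(U)\,2^{k\gamma}\min\bigl((2^{2k}t)^{\frac14},(2^{2k}t)^{-N-\vartheta}\bigr).$$
The minimum is summable in $k$, uniformly in $t$. Together with \eqref{J} for $r=\bar p$, this proves
\begin{equation}\label{WN}
\cD_{\gamma,N+\vartheta}(W)\leq C_N\cX\bigl(\cD_{\gamma,N}(U)+\cX_N\bigr),\qquad\sup_{t\leq T}|W(t)|^\ell_{-1}\lesssim\cX^2.
\end{equation}

We need one variant. For $\eta>0$, let $\cD^\eta$ be the norm $\cD_{\gamma,2}$ with $2^{-k\gamma}$ replaced by $(2^{k\gamma}+\eta2^k)^{-1}$. For the same values of $s_2$, with $N=2$,
$$|Z|_{s_2}\lesssim\cD^\eta(U)\bigl(\langle\tau\rangle^{-\frac{s_2+\gamma}2}+\eta\langle\tau\rangle^{-\frac{s_2+1}2}\bigr).$$
The second term replaces $2^{k\gamma}$ by $\eta2^k$, and $M$ by $M-(\gamma-1)/2$, in the bound for $\psi_k$. Thus \eqref{conv} applies with $M_1=3/4$ and $M_2=2$, and
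\begin{equation}\label{Weta}
\cD^\eta(W)\leq C\cX\bigl(\cD^\eta(U)+\cX\bigr),
\end{equation}
with $C$ independent of $\eta$ and of $\gamma\in[1,1+\vartheta]$.

\subsubsection*{Step 4: Closing the estimates}
We first check that $\cX$ is a finite continuous function of $T$ as long as $\delta\leq\delta_0$. Take $r=\bar p$. By \eqref{A2} and Proposition \ref{p:quad},
$$\|F(b,v)\|_{\dot B^{d/r_0}_{r_0,1}}\lesssim\|Z\|_{L^{\bar p}}\|Z\|_0.$$
With \eqref{rem} and Bernstein's inequality, this shows that $|F(a,u)|^\ell_0\in L^1(0,T)$. On bounded time intervals, \eqref{semi} bounds $E(t)$ on low-frequency blocks in $L^q$, uniformly in $k$. So $W$ is continuous in time for the norm $|\cdot|^\ell_{-1}$. The same holds for $U_L$, by dominated convergence. The claim follows.

Since $\cD_{1,N}(U_L)+\sup_t|U_L|^\ell_{-1}\leq C_N\cX_0$, Inequalities \eqref{hN} and \eqref{WN} give
\begin{equation}\label{ind}
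\cX_{N+\vartheta}\leq C_N(\cX_0+\cX\cX_N)\quad\hbox{whenever }\cX\leq c_1.
\end{equation}
In particular $\cX\leq C(\cX_0+\cX^2)$. If $\cX_0$ is small enough, a continuity argument gives $\cX\lesssim\cX_0$ for all $T<T^*$.

Suppose that $T^*<\infty$. By \eqref{tilde}, $u=v+\wt u$ is bounded in $\dot B^{d/p-1}_{p,1}$ and belongs to $L^1(0,T^*;\dot B^{d/p+1}_{p,1})$. Hence $\d_ta$ and $\d_tu$ are in $L^1(0,T^*;\dot B^{d/p-1}_{p,1})$. Together with \eqref{CL}, this shows that $(a,u)(t)$ converges in $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ as $t\to T^*$. The limit density is close to $1$, so Theorem \ref{thm:loc} extends the solution, a contradiction.

Thus $T^*=\infty$. Iterating \eqref{ind}, which needs no further smallness, gives $\cX_N\leq C_N\cX_0$ for all $N$. Now \eqref{WN} yields \eqref{crit}. Moreover, \eqref{S} and \eqref{CL} give
\begin{equation}\label{unit}
\|(\nabla a,u)\|^h_{\wt L^\infty([n,n+2];\dot B^{d/p-1}_{p,1})}\leq C_N\cX_0\langle n\rangle^{-N}\quad\hbox{for all }n\in\mathbb N\hbox{ and }N\geq2.
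\end{equation}
Summing over $n$ bounds the first term of \eqref{high}.

\subsubsection*{Step 5: Gain of regularity for the velocity}
Let $J=[n,n+2]$, and let $\|\cdot\|_{s,J}$ be the norm of $\wt L^\infty(J;\dot B^{s+d/p}_{p,1})$. As $u^\ell=v^\ell+\wt u^\ell$, we have for $s\geq0$
$$\|(a^\ell,u^\ell)\|_{s,J}\leq C_s\sup_J\bigl(\|Z\|_{s-1}+\wt h\bigr)\leq C_s\cX_0\langle n\rangle^{-s/2}.$$
Write $g(a,u)=\cB u^h+g_1$, where
$$\cB z\triangleq-u\cdot\nabla z+K_2(a)\nabla^2z+K_3(a)\nabla a\nabla z.$$
Every term of $g_1-g(a^\ell,u^\ell)$ contains $a^h$ or $u^h$, and \eqref{A1} gives
$$\|g_1-g(a^\ell,u^\ell)\|_{-1,J}\lesssim\|a^h\|_{0,J}+\|u^h\|_{-1,J}.$$
Also $\|g(a^\ell,u^\ell)\|^h_{-1,J}\leq C_s\|(a^\ell,u^\ell)\|_{s,J}$ for all $s\geq0$. By \eqref{unit}, $G\triangleq(g_1-\nabla a)^h$ therefore satisfies $\|G\|_{-1,J}\leq C_N\cX_0\langle n\rangle^{-N}$.

The function $z\triangleq(t-n)u^h$ solves
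$$\d_tz-\cA z-(\cB z)^h=u^h+(t-n)G,\qquad z(n)=0.$$
On functions with spectrum in $\{|\xi|\geq\frac342^{k_0}\}$, the operator $\cB$ maps $\wt L^\rho(J;\dot B^{d/p+1}_{p,1})$ to $\wt L^\rho(J;\dot B^{d/p-1}_{p,1})$ with norm at most $C\cX_0$, both for $\rho=1$ and for $\rho=\infty$. By maximal regularity, the Neumann series solving this linear equation converges in both spaces. Its sum is $z$, by uniqueness for $\rho=1$. Hence $\|z\|_{1,J}\leq C_N\cX_0\langle n\rangle^{-N}$. Summing over $n$, and using \eqref{unit} for the blocks $k_0-1$ and $k_0$, completes the proof of Theorem \ref{thm1}.

\subsubsection*{Step 6: Faster rates}
We now prove Theorem \ref{thm2}.

\smallbreak\noindent\emph{(a) Part (i), first estimate, for $\gamma\leq1+\vartheta$.}
We have $\cD^\eta(U)\leq\cX/\eta<\infty$ and $\cD^\eta(U_L)\lesssim\cL_\gamma$. So \eqref{Weta} gives $\cD^\eta(U)\lesssim A$, uniformly in $\eta$. Letting $\eta\to0$ yields $\cD_{\gamma,2}(U)\lesssim A$. Iterating \eqref{WN} then gives $\cD_{\gamma,N}(U)\leq C_NA$ for all $N$.

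\smallbreak\noindent\emph{(b) A quadratic gain.}
Let $\gamma$ and $\gamma'$ be as in the theorem, let $N\geq d+2$, and suppose that $B\triangleq\cD_{\gamma,N}(U)$ is finite. We claim that
\begin{equation}\label{gain}
I_k(t)\leq CB^2\,2^{k\gamma'}(1+2^{2k}t)^{-N},\qquad\cD_{\gamma',N}(W)\leq C(B+\cX_0)^2.
\end{equation}

Put $\bar\gamma\triangleq(\gamma'+1)/2\leq\gamma$. By \eqref{sum} with $\bar\gamma$ and \eqref{psi}, any admissible pair with $0<s_i+\bar\gamma<2N$ gives
$$\psi_k(\tau)\lesssim B^22^{k\gamma'}\,2^{2k}(2^{2k}\tau)^{-M},\qquad M=\bar\gamma+\tfrac12(s_1+s_2).$$
With $s_1=-\kappa$, we can achieve $M=N$. If $\gamma'<1+2d/q$, we can also achieve $M\in(0,1)$, by choosing
$$\max(-\bar\gamma,-d/q)<s_1=s_2<\min(1-\bar\gamma,-\kappa).$$
This interval is nonempty because $\kappa<1$, $q<4$ and $\bar\gamma<1+d/q$. Then \eqref{conv} gives the bound for $I_k$.

In the remaining case, $p=q=2$, $\gamma'=d+1$ and $\gamma>1+d/2$. Then
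$$\psi_k(\tau)\lesssim2^{k(d+1)}\|Z\|_{L^2}^2\lesssim B^22^{k\gamma'}\langle\tau\rangle^{\frac d2-\gamma},$$
which is integrable in time. We use this bound if $2^{2k}t\leq1$ or $\tau\leq t/2$, and the bound with $M=N$ otherwise. The estimate for $I_k$ follows again.

For $J_k$, take $r=p$ if $\gamma>d/p$. Then $\Gamma(r)=\gamma_p\geq\gamma'$. If $\gamma\leq d/p$, define $r\in[p,d]$ by $d/r=\max(1,\gamma-1)$. Then
$$\Gamma(r)\geq1+\gamma+(\gamma-1)-\beta(q)>2\gamma-1\geq\gamma'.$$
In both cases $\|Z\|_{L^r}\lesssim B+\cX_0$, so \eqref{J} completes the proof of \eqref{gain}.

\smallbreak\noindent\emph{(c) End of part (i).}
Set $\gamma^{(0)}\triangleq\min(\gamma,1+\vartheta)$ and $\gamma^{(n+1)}\triangleq\min\bigl(\gamma,\frac12(3\gamma^{(n)}-1)\bigr)$. This sequence reaches $\gamma$ after finitely many steps, and $\gamma^{(n+1)}<2\gamma^{(n)}-1$. Starting from (a), and using \eqref{gain} with $U=U_L+W$, we get $\cD_{\gamma^{(n)},N}(U)\leq CA$ for each $n$. A last application of \eqref{gain} gives the estimate for $W$.

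\smallbreak\noindent\emph{(d) Part (ii).}
Evaluate the hypothesis at $t_k=2^{-2k}$ and use \eqref{back}. For some finite $K$, we obtain
\begin{equation}\label{obs}
2^{k\frac d2}\|\ddk U_0\|_{L^2}\leq K2^{k\gamma}+C2^{k\frac d2}\|\ddk W(t_k)\|_{L^2}.
\end{equation}
Define $\cD^\eta$ with the exponent $\gamma^{(0)}$. Then \eqref{obs} gives $\cD^\eta(U)\lesssim K+\cD^\eta(W)$. By \eqref{Weta}, $\cD^\eta(U)$ is bounded uniformly in $\eta$, whence $\cL_{\gamma^{(0)}}<\infty$. If $\cL_{\gamma^{(n)}}$ is finite, part (i) bounds $\cD_{\gamma^{(n+1)},2}(W)$, and \eqref{obs} shows that $\cL_{\gamma^{(n+1)}}$ is finite. Hence $\cL_\gamma<\infty$. \qed

\section{Further decay estimates}\label{s:more}
We now return from the momentum to the velocity.

\begin{cor}\label{c1}
Under the assumptions of Theorem \ref{thm2}{\rm(i)},
\begin{align*}
\|(a,u)(t)\|_{L^r}&\leq CA\,t^{-\frac\gamma2+\frac d{2r}}&&\hbox{if }t\geq1,\ p\leq r\leq\infty,\ d/r<\gamma,\\
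\|u(t)\|^\ell_{\dot B^{s+d/q}_{q,1}}&\leq CA\langle t\rangle^{-\frac{s+\gamma}2}&&\hbox{if }t\geq0,\ s>-\min(\gamma,2d/p).
\end{align*}
\end{cor}
\begin{proof}
We have $\|(b,v)\|_{L^r}\lesssim|Z|_{-d/r}$ and $\|(a^h,\wt u)\|_{L^p\cap L^\infty}\lesssim\wt H$. By \eqref{high} and \eqref{tilde}, $\wt H\leq C_N\cX_0t^{-N}$ for $t\geq1$. So the first estimate follows from \eqref{rate}.

For the second one, write $u=m-I(b)m^\ell-\zeta$. The first two terms are handled by \eqref{rate} and Proposition \ref{p:quad}. Let $r=p$ if $\gamma>d/p$, and $r=d$ otherwise. Then $\|Z\|_{L^r}\lesssim A$ and $d/p+d/r\geq\min(\gamma,2d/p)$. By \eqref{lowprod} and H\"older's inequality,
$$2^{kd/q}\|\ddk\zeta\|_{L^q}\lesssim2^{k(\frac dp+\frac dr)}A\,\wt h\qquad(k\leq k_0).$$
We conclude with \eqref{hN}.
\end{proof}

\begin{cor}\label{c2}
Assume \eqref{old} and that $\cX_{p,0}$ is small. Then $\cX_0\lesssim\cX_{p,0}$ and, for $1<\gamma\leq2d/p$,
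$$\cL_\gamma+\cX_0\lesssim\|(a_0,u_0)\|^\ell_{\dot B^{d/2-\gamma}_{2,\infty}}+\|(\nabla a_0,u_0)\|^h_{\dot B^{d/p-1}_{p,1}}.$$
Consequently, if $\|(a_0,u_0)\|^\ell_{\dot B^{-s_0}_{2,\infty}}$ is merely finite, then \eqref{DX} holds for all $s>-s_0$ and all $\alpha$.
\end{cor}
\begin{proof}
Write $m_0-u_0=a_0^\ell u_0^\ell+u_0^\ell a_0^h+a_0u_0^h$. The first product is handled by the fact that $\dot B^{d/2}_{2,1}$ acts by multiplication on $\dot B^{d/2-1}_{2,1}$, and on $\dot B^\sigma_{2,\infty}$ for $-d/2\leq\sigma<d/2$. By \eqref{lowprod}, the other two satisfy
$$2^{kd/2}\|\ddk(u_0^\ell a_0^h+a_0u_0^h)\|_{L^2}\lesssim2^{k(\frac dp+\frac dr)}\bigl(\|(a_0,u_0)^\ell\|_{L^r}+\cX_{p,0}\bigr)\cX_{p,0}.$$
Take $r=\bar p$ to bound $\cX_0$, noting that $d/p+d/\bar p>1$. Take $r$ as in the previous proof to bound $\cL_\gamma$. The last assertion follows from \eqref{high}, \eqref{rate} and Corollary \ref{c1}, with $\gamma=2d/p$.
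\end{proof}

\section{Optimality}\label{s:opt}
For $u_0\in Y_p$, let $u_L\triangleq e^{\mu(1)t\Delta}u_0$ and
$$Q[u_0](t)\triangleq-\int_0^tE(t-\tau)\bigl(0,\div(u_L\otimes u_L)\bigr)\,d\tau.$$
We show that $Q$ saturates the exponent $\gamma_p$, and that it is the leading part of the low frequencies of $U$. For $p>4$, the first point rests on the focusing mechanism that makes the $L^p$ estimates for the wave equation sharp \cite{Mi}.

\begin{lem}\label{l1}
Let $d\geq2$ and $2\leq p<\infty$. There exists $c>0$ such that, for all sufficiently negative $k$, some $u_0\in Y_p\cap\cS$ satisfies
$$\|u_0\|_{L^p}\leq1\quad\hbox{and}\quad\|\ddk Q[u_0](2^{-2k})\|_{L^\infty}\geq c\,2^{k\gamma_p}.$$
\end{lem}
\begin{proof}
Fix $\phi=(-\d_2\phi_0,\d_1\phi_0,0,\dots,0)\in Y_p$, where $\phi_0\in\cS$ is real and nonzero, with spectrum close to $\pm2^{k_0+3}e_1$. Its heat flow $\phi_L$ decays exponentially in $\cS$. The matrix
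$$\cM\triangleq\int_0^\infty\!\!\int_{\R^d}\phi_L\otimes\phi_L\,dx\,dt$$
is symmetric and nonnegative. It is not scalar, because $\cM_{22}>\cM_{11}$.

Put $T\triangleq2^{-2k}$ and $V\triangleq\ddk Q[\phi](T)$. For $|\xi|\leq1$ we have $|\wh E(T-\tau,\xi)-\wh E(T,\xi)|\lesssim\tau|\xi|$. Hence
\begin{equation}\label{V}
\wh V(\xi)=-\varphi(2^{-k}\xi)\bigl(\wh E(T,\xi)(0,i\cM\xi)+O(2^{2k})\bigr).
\end{equation}
Let $r$ be the exponent conjugate to $p/2$. We claim that $\|V\|_{L^r}\gtrsim2^{k\gamma_p}$.

Suppose that $p\leq4$. Let $\wh f(\xi)=-i\varphi(\xi)\cP(\xi)\cM\xi$. Then $f$ is a real divergence-free Schwartz field, and $f\neq0$ since $\cM$ is not scalar. On divergence-free fields, $E(T)$ is the heat flow. So by \eqref{V}, the scalar product of $V$ with $(0,f(2^k\cdot))$ is $2^k(c+O(2^k))$, with $c>0$. As $\|f(2^k\cdot)\|_{L^{p/2}}\approx2^{-2kd/p}$, the claim follows.

Suppose that $p>4$, so that $1<r<2$. The first component of $\wh E(T,\xi)(0,i\cM\xi)$ is
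$$(\xi\cdot\cM\xi)\,e^{-T|\xi|^2/2}\,\frac{\sin(T\omega)}\omega,\qquad\omega\triangleq|\xi|\sqrt{1-|\xi|^2/4}.$$
On the support of $\wh V$ we have $T\omega=T|\xi|+O(2^k)$. By the Riemann-Lebesgue lemma, the first component $V_1$ of $V$ thus satisfies $\|V_1\|_{L^2}\gtrsim2^{k(1+d/2)}$. On the other hand, \eqref{disp} and the exponential decay of $\phi_L$ give $\|V_1\|_{L^\infty}\lesssim2^{k(1+d+\frac{d-1}2)}$. The inequality $\|V_1\|_{L^2}^2\leq\|V_1\|_{L^r}^r\|V_1\|_{L^\infty}^{2-r}$ now gives the claim.

Choose a component $V_i$ with $\|V_i\|_{L^r}\gtrsim2^{k\gamma_p}$, and $y\in[0,1]^d$ such that the sequence $(V_i(y-n))_{n\in\Z^d}$ has $\ell^r$ norm at least $\frac12\|V_i\|_{L^r}$. By duality, applied to its positive or negative part, there is a finitely supported sequence $c_n\geq0$ with
$$\sum_nc_n^p=1\quad\hbox{and}\quad\Bigl|\sum_nc_n^2V_i(y-n)\Bigr|\gtrsim2^{k\gamma_p}.$$
Let $u_0=\sum_n\pm c_n\phi(\cdot-n)$, with independent uniformly distributed signs. Then $\|u_0\|_{L^p}\leq C$. Since $Q$ is quadratic and commutes with translations, the expectation of the $i$-th component of $\ddk Q[u_0](T,y)$ is $\sum_nc_n^2V_i(y-n)$. Some choice of signs therefore proves the lemma, after normalization.
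\end{proof}

\begin{lem}\label{l2}
Assume \eqref{new}. If $u_0\in Y_p$ and $\ep\triangleq\|u_0\|_{L^p}$ is small, then
$$\|\ddk(U-Q[u_0])(t)\|_{L^\infty}\leq C\ep^32^{k\gamma_p}\quad\hbox{for all }t\geq0\hbox{ and }k\leq k_0.$$
\end{lem}
\begin{proof}
Here $\ddk U=\ddk W$ for $k\leq k_0$. Theorem \ref{thm2} thus gives $\cD_{\gamma_p,N}(U)\lesssim\ep^2$, and in particular $\|Z\|_{L^p}\lesssim\ep^2$. By \eqref{gain}, the contribution of $F(b,v)$ to $\ddk U$ is $O(\ep^42^{k\gamma_p})$ in $L^\infty$.

Since $u_L$ is divergence free, \eqref{block} remains true for $(a,u-u_L)$, with the same $S_k$ and with zero data. By \eqref{S}, $\int_0^\infty S\lesssim\ep^2$. Hence
$$\|a^h\|_{L^\infty(L^p)}+\|u^h-u_L\|_{L^2(L^p)}\lesssim\ep^2.$$
Using \eqref{id}, \eqref{zeta}, \eqref{Lp} and \eqref{hN}, we deduce that $\|\wt u-u_L\|_{L^2(L^p)}\lesssim\ep^2$. Then \eqref{pt} gives
$$\|F(a,u)-F(b,v)+(u_L\otimes u_L,0)\|_{L^1(L^{p/2})}\lesssim\ep^3.$$
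Duhamel's formula, \eqref{br} with $r=p/2$, and Bernstein's inequality finish the proof.
\end{proof}

\begin{lem}\label{l3}
Assume \eqref{new}. If $u_0^n\to u_0$ in $\cS'$ within a small closed ball of $Y_p$, then $\ddk U^n(t,x)\to\ddk U(t,x)$ for all $k$, $t$ and $x$.
\end{lem}
\begin{proof}
Fix $T>0$. By Section \ref{s:proof}, $a^n$ is bounded in $\wt L^\infty(0,T;\dot B^{d/p}_{p,1})$, and $u^n$ is bounded in $L^\infty(0,T;\dot B^{d/p-1}_{p,1})\cap L^1(0,T;\dot B^{d/p+1}_{p,1})$. As $d/p>1/2$, interpolation bounds $u^n$ in $L^3(0,T;L^p_{loc})$ and $\nabla u^n$ in $L^{4/3}(0,T;L^p_{loc})$. By \eqref{NS}, $\d_tU^n$ is then bounded in $L^{4/3}(0,T;W^{-1,1}_{loc})$. Moreover $U^n$ is bounded in $L^2(0,T;\dot B^{d/p}_{p,1})$.

By the Ascoli and Aubin-Lions theorems, a subsequence of $U^n$ converges in $\cC([0,T];\cS')$, in $L^2_{loc}$ and almost everywhere. Along it, $u^n$ converges in $L^2_{loc}$ and $\nabla u^n$ converges weakly in $L^{4/3}_{loc}$. This suffices to pass to the limit in \eqref{NS}. The limit inherits the above Besov bounds by Fatou's lemma. The equations then put its time derivatives in $L^1(0,T;\dot B^{d/p-1}_{p,1})$, so it lies in the uniqueness class of Theorem \ref{thm:loc}. It is therefore $U$, and the whole sequence converges.
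\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Fix $\gamma>\gamma_p$ and a small closed ball of $Y_p$. Let $\Omega_n$ be the set of $u_0$ in this ball such that
$$\|\ddk U(2^{-2k})\|_{L^\infty}\leq n2^{k\gamma}\quad\hbox{for all }k\leq k_0.$$
It is invariant under spatial translations and, by Lemma \ref{l3}, sequentially closed in $\cS'$.

Suppose that $\Omega_n$ contains a ball with center $u_*$ and radius $2\ep$, and let $\|u_0\|_{L^p}\leq\ep$. Then $u_0+u_*(\cdot-y)$ belongs to $\Omega_n$, being a translate of $u_*+u_0(\cdot+y)$. Letting $|y|\to\infty$ shows that $u_0\in\Omega_n$. Decreasing $\ep$ if necessary, Lemmas \ref{l1} and \ref{l2} then give
$$\tfrac c2\,\ep^22^{k\gamma_p}\leq n2^{k\gamma}\quad\hbox{for all sufficiently negative }k,$$
which is impossible. So each $\Omega_n$ is closed and nowhere dense. We conclude by Baire's theorem, using a sequence of values of $\gamma$ decreasing to $\gamma_p$.

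(ii) Let $u_0\in Y_p\cap\cS$. For small $\ep$, the solution with data $(0,\ep u_0)$ is global by Theorem \ref{thm1} with exponent $2$. By Lemma \ref{l2} with that exponent, $\ep^{-2}\ddk W(t)\to\ddk Q[u_0](t)$ in $L^\infty$ as $\ep\to0$. For $u_0$ as in Lemma \ref{l1} and $\ep$ small, we thus have
$$\|W(2^{-2k})\|^\ell_{\dot B^{-1}_{\infty,\infty}}\geq\tfrac c2\,2^{k(\gamma_p-1)}\|\ep u_0\|_{L^p}^2.$$
The condition $p>\frac{8d-4}{d-1}$ means exactly that $\gamma_p<1$. It remains to let $k\to-\infty$.
\end{proof}

\appendix
\section{Besov space and semigroup estimates}
We use the notation of Section \ref{s:proof}. The following facts are classical (see \cite[Chap.~2 and 3]{BCD} and the appendix of \cite{DX}). For $2\leq p<\infty$,
\begin{gather}
\|fg\|_s\lesssim\|f\|_0\|g\|_s\quad\hbox{if }-2d/p<s\leq0,\label{A1}\\
\|fg\|_{\dot B^\sigma_{r_0,1}}\lesssim\|f\|_{L^r}\|g\|_{\dot B^\sigma_{p,1}}+\|g\|_{L^r}\|f\|_{\dot B^\sigma_{p,1}}\quad\hbox{if }\sigma>0,\ \tfrac1{r_0}=\tfrac1p+\tfrac1r\leq1,\label{A2}\\
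\sum_k2^{kd/p}\|[u\cdot\nabla,\ddk]f\|_{L^p}\lesssim\|u\|_1\|f\|_0,\label{com}\\
-\int\Delta f\,|f|^{p-2}f\,dx\geq c2^{2k}\|f\|_{L^p}^p\quad\hbox{if }f=\ddk g\hbox{ is real valued.}\label{Bern}
\end{gather}
If $G$ is smooth, $G(0)=0$ and $s>-d/p$, then $\|G(f)\|_s\leq C(s,\|f\|_{L^\infty})\|f\|_s$. Combined with \eqref{A1}, this gives $\|G(f)-G(g)\|_s\lesssim\|f-g\|_s$ for $-2d/p<s\leq0$, if $f$ and $g$ are bounded in $\dot B^{d/p}_{p,1}$. The product and composition laws also hold in the spaces $\wt L^\rho$. Finally, maximal regularity means that the solution of $\d_tz-\cA z=f$ with zero data satisfies, for $1\leq\rho\leq\infty$,
$$\|z\|_{\wt L^\rho(J;\dot B^{\sigma+2}_{p,1})}\lesssim\|f\|_{\wt L^\rho(J;\dot B^\sigma_{p,1})}.$$

\begin{prop}\label{p:quad}
Let $Z$ have spectrum in $B(0,2^{k_0+1})$, with $\|Z\|_0$ small. Let $G$ and $\Phi$ be smooth functions of $(Z,\nabla Z,\nabla^2Z)$ that vanish at the origin to order one and two, respectively. (We call $\Phi$ a quadratic expression of $Z$.) Then
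$$\|G\|_s\leq C_s\|Z\|_s\ \ (s>-2d/p),\qquad\|\Phi\|_s\leq C_s\|Z\|_0\|Z\|_s\ \ (s\geq0).$$
If $|Z|_0\leq1$, the same holds with $q$ instead of $p$, and
$$\|\Phi\|_{\dot B^{s_1+s_2+d/2}_{2,1}}\lesssim|Z|_{s_1}|Z|_{s_2}\quad\hbox{if }\ -\tfrac{2d}q<s_1\leq-\kappa,\quad s_1+s_2>-\tfrac{2d}q.$$
\end{prop}
\begin{proof}
By Bernstein's inequality, derivatives of $Z$ are controlled by $Z$ in all these norms. If $s>-d/p$, the bound for $G$ is the composition estimate. Otherwise, write $G$ as a sum of its arguments multiplied by smooth functions, and use \eqref{A1}. Next, $\Phi$ is a finite sum of products $fg$ of two functions of type $G$, so \eqref{A2} with $r=\infty$ gives the second bound.

For the last one we use Bony's decomposition $fg=T_fg+T_gf+R(f,g)$. Let $1/q^*\triangleq1/2-1/q$, so that $q^*\geq q$ and $d/q^*=\kappa$. As $s_1+\kappa\leq0$,
$$\|\chi(2^{-j}D)f\|_{L^{q^*}}\lesssim2^{-j(s_1+\kappa)}|f|_{s_1}.$$
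H\"older's inequality then bounds $T_fg$ by $|f|_{s_1}|g|_{s_2}$, and $T_gf$ by $|g|_{s_1}|f|_{s_2}$. The remainder is bounded by $|f|_{s_1}|g|_{s_2}$ in $\dot B^{s_1+s_2+2d/q}_{q/2,1}$, whose regularity index is positive. This space embeds in $\dot B^{s_1+s_2+d/2}_{2,1}$. Since $s_1,s_2>-2d/q$, the bound for $G$ concludes the proof.
\end{proof}

\begin{prop}
Assume \eqref{new}. If $p\leq r\leq\bar p$, $k\leq k_0$ and $|f|\lesssim f_1+f_2$ pointwise, then
\begin{equation}\label{lowprod}
2^{k\frac dq}\|\ddk(fg^h)\|_{L^q}\lesssim2^{k(\frac dp+\frac dr)}\bigl(\|f_1\|_{L^r}+\|f_2\|_{L^p}+\|f\|_0\bigr)\|g^h\|_{-1}.
\end{equation}
\end{prop}
\begin{proof}
Write $g^h=\sum_{j\geq k_0-1}\ddj g^h$. For $j\leq k_0+5$, use H\"older's and Bernstein's inequalities. For larger $j$, only the blocks $\dot\Delta_if$ with $|i-j|\leq2$ contribute to $\ddk(f\ddj g^h)$. Since $2d/p>1$, the sum of these products is bounded in $L^{p/2}$ by $C\|f\|_0\|g^h\|_{-1}$.
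\end{proof}

The last statement goes back in substance to \cite{HZ}; see also \cite{GSY}.

\begin{prop}\label{p:semi}
There exists $c_0>0$ such that, for $k\leq k_0$, $t\geq0$ and $2\leq r\leq\infty$,
\begin{equation}\label{semi}
\|E(t)\ddk f\|_{L^r}\lesssim(1+2^kt)^{\beta(r)}e^{-2c_02^{2k}t}\|\ddk f\|_{L^r}.
\end{equation}
If $k\leq-3$, the first component satisfies
\begin{equation}\label{disp}
\|(E(t)\ddk f)_1\|_{L^\infty}\lesssim2^{kd}(1+2^kt)^{-\frac{d-1}2}\|f\|_{L^1}.
\end{equation}
Moreover, the symbol of $E(t)$ satisfies
\begin{equation}\label{back}
|\wh E(t,\xi)|\leq1\quad\hbox{and}\quad|\wh E(t,\xi)^{-1}|\leq e^{C|\xi|^2t}.
\end{equation}
\end{prop}
\begin{proof}
The bounds \eqref{back} follow from the energy identity in Fourier variables. The solenoidal part of $m$ solves a heat equation and does not affect $a$. For $|\xi|\leq1$, the rest of the symbol is $\sum_\pm e^{t\lambda_\pm}\Pi_\pm$, where $\Pi_\pm$ is smooth in $(|\xi|,\xi/|\xi|)$ and
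$$\lambda_\pm=-|\xi|^2/2\pm i|\xi|\sqrt{1-|\xi|^2/4}.$$
Let $k\leq-3$, and let $\wt\varphi$ be a radial cut-off to an annulus, equal to $1$ on the support of $\varphi$. Rescaling and differentiating shows that the kernel of $e^{t(\lambda_\pm\mp i|\xi|)}\Pi_\pm\wt\varphi(2^{-k}\xi)$ has $L^1$ norm at most $Ce^{-c2^{2k}t}$. By stationary phase, the kernel of $e^{\pm it|\xi|}\wt\varphi(2^{-k}\xi)$ is bounded for every $n$ by
$$C_n2^{kd}(1+2^kt)^{-\frac{d-1}2}\bigl(1+2^k\bigl||x|-t\bigr|\bigr)^{-n}.$$
This gives \eqref{disp}, and \eqref{semi} for $r=\infty$. The case $r=2$ follows from Plancherel's theorem, and the other cases by interpolation.

For $-3<k\leq k_0$, the generator is smooth in $\xi$, and its eigenvalues have negative real part on the compact set of frequencies involved. All derivatives of the symbol then decay exponentially in time, which gives \eqref{semi}.
\end{proof}

Inequality \eqref{br} follows from \eqref{semi} with exponent $\max(r,2)$, from Bernstein's inequality, and from $1+2^kt\lesssim2^{-k}(1+2^{2k}t)$.

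\end{document}
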